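# Electric charge susceptibilities in the mean-field hadron resonance gas model: mesonic repulsion from chiral symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the repulsive mean field acting on pions in the hadron resonance gas (HRG), and its effect on the electric charge susceptibilities $\chi_n^Q$. Earlier work fitted a flavor-blind meson parameter $K_M\sim0.05$ GeV fm$^3$ to lattice data. We obtain the Goldstone part of the QCD pressure through next-to-leading order in the pion mass, at any temperature in the chirally broken phase. It gives $\chi_4^Q\simeq 3\lambda^2T/(2\pi M_s)$, where $M_s$ is the pion screening mass and $\lambda$ is fixed by the difference of the axial and vector susceptibilities. It follows that $K_M$ must vanish in the chiral limit. The surviving repulsion couples to the isospin density, with strength $K_I\approx0.45$–$0.50$ GeV fm$^3$. Published lattice inputs at $T=128$ MeV put the leading term of $\chi_4^Q$ at 0.5–0.6 of its HRG value. We also solve a parameter-free mean-field model and match it to the S-matrix HRG. At $T=112$–$135$ MeV it supplies a many-pion term that lowers $\chi_4^Q$ by 0.05–0.09 and $\chi_2^Q$ by only 0.004–0.006. Recent continuum lattice results call for a correction with this pattern.

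## I. Introduction

Below the chiral crossover, the thermodynamics of quantum chromodynamics (QCD) is commonly described by a gas of hadrons and resonances. In this hadron resonance gas (HRG), resonances stand for the attractive part of the scattering [1,2], and repulsion has to be added separately. The susceptibilities of baryon number ($B$), electric charge ($Q$) and strangeness ($S$) computed in lattice QCD (LQCD) are the main source of constraints on it.

A simple way to include repulsion is to shift each single-particle energy in proportion to a density [3]. Pal, Kadam and Bhattacharyya [4] compared this mean-field HRG (MFHRG) with LQCD for a fixed hadron list. They obtained $0.40\le K_B\le0.45$ GeV fm$^3$ for baryons, and $K_M\sim0.05$ GeV fm$^3$ for a shift common to all mesons. The meson value rests on second order susceptibilities, because reliable data for $\chi_4^Q$ did not exist. The baryonic repulsion has also been studied with higher cumulants and with flavor dependence [5–7].

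Borsányi et al. [8] have now computed $\chi_4^Q$ in the continuum for $T=120$–$160$ MeV. They find fair agreement with the HRG for $\chi_2^Q$, but a large discrepancy for $\chi_4^Q$. Repulsive $\pi\pi$ and $\pi K$ phase shifts lower both quantities, and leave a sizable tension in their ratio. These authors conclude that physics beyond two-body scattering is probably needed. They illustrate this with an effective mass model, which they describe as a toy model rather than a systematic chiral treatment.

In this work we replace the fit of the mesonic repulsion by a derivation. There are three results.

1. A low-energy theorem for all $\chi_n^Q$, valid to all orders in the hadronic interactions, Eqs. (15)–(17).
2. The consequence that $K_M$ vanishes in the chiral limit, Eq. (20). The suppression of $\chi_4^Q$ is governed by an isovector repulsion that can be measured independently, Eq. (18).
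3. A closed-form correction to the S-matrix treatment of Ref. [8], which contains no fitted parameter and does not depend on the hadron list, Eq. (24).

Our ingredients are the current algebra amplitude [9], thermal chiral perturbation theory [10–12], and the effective theory of soft pions [13,14]. The algebra of a vector mean field is familiar from quark models [15], and phenomenological pion mean fields were studied in Ref. [16]. The role of light pions in charge and flavor fluctuations was discussed in Refs. [17,18]. To our knowledge the three results above have not been given before. We do not revisit $K_B$.

Section II sets up the model and the effective theory. Section III contains the susceptibilities and the constraints, and Section IV concludes.

## II. Mean-field HRG model with chiral pion interactions

We set $\mu_B=\mu_S=0$ and write $\mu\equiv\mu_Q$. In the MFHRG of Ref. [4] the meson pressure is

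$$P_M=\sum_a p_a(T,Q_a\mu-U)+\tfrac12K_Mn_M^2,\qquad U=K_Mn_M. \tag{1}$$

Here $p_a$ is the ideal Bose pressure of species $a$, and $n_M$ is the total meson density.

For pions, the form of the mean field can be calculated. To first order in the interaction, the pressure changes by the thermal average of the forward amplitude,

$$\delta P=\frac12\sum_{a,b}\int\frac{d^3p}{(2\pi)^32E_p}\frac{d^3q}{(2\pi)^32E_q}\,f_a(p)f_b(q)\,\mathcal T_{ab}, \tag{2}$$

where the $f_a$ are Bose distributions. Let $m$ be the pion mass and $F=92.2$ MeV the decay constant. Weinberg's amplitude $A(s,t,u)=(s-m^2)/F^2$ [9] gives, at $t=0$,

$$\mathcal T_{\pm\pm}=-\mathcal T_{+-}=-\frac{2p\cdot q}{F^2},\qquad \mathcal T_{00}=-\mathcal T_{\pm0}=\frac{m^2}{F^2}. \tag{3}$$

The angular average replaces $p\cdot q$ by $E_pE_q$. With number densities $n_a$ and scalar densities $\sigma_a=\int d^3p\,f_a/[(2\pi)^32E_p]$, we find

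$$\delta P=-\frac{K_I}{2}(n_+-n_-)^2-\frac{m^2}{F^2}\Big[\sigma_0(\sigma_++\sigma_-)-\frac{\sigma_0^2}{2}\Big],\qquad K_I=\frac1{2F^2}=0.45\ \text{GeV fm}^3. \tag{4}$$

This is the two-loop term of chiral perturbation theory. At $\mu=0$ it reduces to the known $-3m^2\sigma_0^2/(2F^2)$ [10]. Equating that expression to $-K_M(3n_0)^2/2$ gives

$$K_M^{\rm eff}=\frac{\langle m/E\rangle^2}{12F^2}, \tag{5}$$

which is 0.011 GeV fm$^3$ at $T=m=135$ MeV. The larger coupling $K_I$ multiplies the square of the *net* charge. It is invisible in the pressure at $\mu=0$ and has no counterpart in Eq. (1).

We now make Eq. (4) self-consistent. Let $P_c^{\rm id}(m,\mu)$ be the ideal pressure of $\pi^+$ and $\pi^-$. Up to terms independent of $\mu$, we define

$$P_\pi=P_c^{\rm id}(m_T,\mu-K_In)+\tfrac12K_In^2,\qquad m_T^2=m^2\Big(1+\frac{\sigma_0}{F^2}\Big). \tag{6}$$

Here $\sigma_0$ is evaluated in the ideal gas, and $n$ is the net density of the shifted distributions. The pressure is stationary in $n$, so $n=\partial P_\pi/\partial\mu$. Since $\partial P_c^{\rm id}/\partial m^2=-(\sigma_++\sigma_-)$, the first order expansion of Eq. (6) reproduces the $\mu$ dependence of Eq. (4).

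Part of Eq. (6) is already present in the S-matrix HRG. Let $P_{\rm SM}$ be the pressure of the HRG with quantum statistics and with the second virial terms computed from measured phase shifts. Let $\delta P_{\rm Boltz}$ be Eq. (4) with Boltzmann distributions. We avoid double counting by taking

$$P=P_{\rm SM}+\Delta P,\qquad \Delta P=P_\pi-P_c^{\rm id}(m,\mu)-\delta P_{\rm Boltz}. \tag{7}$$

The term $\Delta P$ starts at third order in the pion fugacity. If $P_{\rm SM}$ contains the full second virial coefficient, Eq. (7) is therefore exact through second order in the fugacity at any coupling. It is also exact through two loops at any fugacity. Terms that lie beyond both orders are included only in the mean-field approximation.

The soft pion contribution can be obtained without this approximation. We take equal light quark masses $m_q$, and any $T$ below the transition temperature of the chiral limit. We make the standard assumption that $SO(4)$ is broken to $SO(3)$, and that the pions are the only static modes whose correlation length diverges as $m_q\to0$. They are described by a unit vector $\phi_A$, $A=0,\dots,3$, with a three-dimensional action $T^{-1}\int d^3x\,\mathcal L$ [13,14].

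Chemical potentials for the $SO(4)$ charges form an antisymmetric tensor $\mu_{AB}$. The isospin part of $\mu_Q$ is $\mu_{12}=\mu$. We count gradients, chemical potentials and $M\propto\sqrt{m_q}$ as $O(p)$. There is no invariant linear in $\mu_{AB}$ at lowest order, and there are two parity-even quadratic ones. The most general Lagrangian of order $p^2$ is thus

$$\mathcal L=\frac{f^2}{2}(\nabla\phi)^2-f^2M^2\phi_0-\frac{\bar\chi}{4}\mu_{AB}\mu_{AB}-\frac{\lambda f^2}{2}(\phi_A\mu_{AB})^2. \tag{8}$$

All other hadrons, and all interactions at the scale $T$, are contained in its coefficients. The isoscalar parts of the chemical potentials are chiral singlets. By charge conjugation they enter these coefficients quadratically, so they first couple to $\phi$ at order $p^4$.

We write $\phi=(\sqrt{1-\pi^2/f^2},\,\pi/f)$. The neutral pion has mass $M$, and the charged pions have $M_c^2=M^2-\lambda\mu^2$. The quartic vertices are

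$$\mathcal L_4=\frac{(\pi\cdot\nabla\pi)^2}{2f^2}+\frac{M^2(\pi^2)^2}{8f^2}.$$

In dimensional regularization $G_a\equiv\langle\pi_a^2\rangle=-TM_a/(4\pi)$ and $\langle(\nabla\pi_a)^2\rangle=-M_a^2G_a$. Each loop therefore adds a factor of order $\epsilon=TM/(2\pi f^2)$. The one-loop pressure is $T\sum_aM_a^3/(12\pi)$. The two-loop term is

$$\begin{aligned}-\langle\mathcal L_4\rangle&=\frac1{2f^2}\sum_aM_a^2G_a^2-\frac{M^2}{8f^2}\Big[\Big(\sum_aG_a\Big)^2+2\sum_aG_a^2\Big]\\&=-\frac{T^2}{16\pi^2f^2}\Big[\lambda\mu^2M_c^2+\frac12M^3M_c-\frac18M^4\Big].\end{aligned} \tag{9}$$

Operators of order $p^4$ contribute to the pressure at this order only through a polynomial in $\mu^2$ and $M^2$.

At $\mu=0$ the same vertices give the screening mass, $M_s^2=M^2(1+G_0/2f^2)=M^2(1-\epsilon/4)$. Inserting this shift in the one-loop term generates exactly the term proportional to $M^3M_c$ in Eq. (9). Omitting terms independent of $\mu$, we obtain

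$$P=P_{\rm reg}+\frac{T}{6\pi}\big(M_s^2-\lambda\mu^2\big)^{3/2}-\frac{T^2\lambda\mu^2}{16\pi^2f^2}\big(M^2-\lambda\mu^2\big)+O(p^5). \tag{10}$$

Here $P_{\rm reg}$ is the tree-level polynomial, and we denote its $\mu^4$ term by $c(T)\mu^4/24$. All remainders in this expansion are understood up to logarithms.

It remains to express $\lambda$ through observables at $\mu=0$. For a vector source $\mu_{12}$, the last term of Eq. (8) is proportional to $\phi_1^2+\phi_2^2$. For an axial source $\mu_{03}$, it is proportional to $1-\phi_1^2-\phi_2^2$. Since $\langle\phi_1^2+\phi_2^2\rangle=-\epsilon$, the isovector vector and axial susceptibilities are

$$\chi_V=\bar\chi-\lambda f^2\epsilon,\qquad \chi_A=\bar\chi+\lambda f^2(1+\epsilon).$$

The screening decay constant follows from the Gell-Mann–Oakes–Renner relation $f_s^2M_s^2=f^2M^2\langle\phi_0\rangle$. With $\langle\phi_0\rangle=1+3\epsilon/4$, it is $f_s^2=f^2(1+\epsilon)$. Hence

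$$\lambda_s\equiv\frac{\chi_A-\chi_V}{f_s^2}=\lambda\,(1+\epsilon)+O(M^2). \tag{11}$$

The axial susceptibility also fixes the mean field of a soft pion. Let $J=(Q_5^1+iQ_5^2)/\sqrt2$, where the $Q_5^a$ are the axial charges. Let $\rho(\omega)$ be the spectral density of $\langle[J^\dagger(t),J(0)]\rangle$ per unit volume, with time evolution generated by the Hamiltonian without the $\mu$ term. At isospin density $n_I$, the equal-time commutators give

$$\int\rho\,d\omega=-n_I,\qquad\int\omega\rho\,d\omega=f^2M^2,\qquad\int\omega^2\rho\,d\omega=O(m_q^2n_I). \tag{12}$$

At leading order in $M$ the pion poles saturate $\rho$, and their common energy at $\mu=0$ is $\omega_0=uM$, where $u^2=f^2/\chi_A$ [14]. We therefore insert $\rho=Z_+\delta(\omega-\omega_+)-Z_-\delta(\omega+\omega_-)$.

The third sum rule gives $Z_\pm=C\omega_\mp^2$ for some $C$. The ratio of the first two then gives $\omega_+-\omega_-=n_I\omega_+\omega_-/(f^2M^2)$. The sum $\omega_++\omega_-$ is even in $\mu$, so to first order in $\mu$

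$$\omega_\pm=\omega_0\pm K_I(T)\,n_I,\qquad K_I(T)=\frac1{2\chi_A}=\frac{u^2}{2f^2}. \tag{13}$$

This is the thermal counterpart of the in-medium Tomozawa–Weinberg relation for nuclear matter [19]. As $T\to0$ it reduces to the coupling in Eq. (4).

## III. Results and Discussion

The electric charge susceptibilities are

$$\chi_n^Q=\frac{\partial^n(P/T^4)}{\partial(\mu/T)^n}\bigg|_{\mu=0}. \tag{14}$$

Differentiating Eq. (10) gives the low-energy theorem:

$$\chi_2^Q=\chi_2^Q\big|_{m_q=0}-\frac{\lambda M_s}{2\pi T}+O(M^2), \tag{15}$$

$$\chi_4^Q=\frac{3}{2\pi}\,\lambda_s^2\,\frac{T}{M_s}+c(T)+O(M), \tag{16}$$

$$\chi_{2j}^Q=\frac{(2j-1)!!\,(2j-5)!!}{2\pi}\,\lambda^j\Big(\frac T{M_s}\Big)^{2j-3}\big[1+O(M^2)\big],\qquad j\ge3. \tag{17}$$

In Eq. (16), the third term of Eq. (10) contributes $3\lambda^2T^2/(2\pi^2f^2)$. This is exactly what converts $\lambda^2$ into $\lambda_s^2$. Thus no two-loop soft term remains when the result is written with quantities measured at the actual quark mass. The short-distance coefficient $c(T)$ does not depend on $m_q$ and is not fixed by symmetry.

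The nonanalytic dependence on $\mu_B$ and $\mu_S$ starts at order $p^5$. Consequently $\chi_4^Q$ is the only susceptibility of order four or less that diverges as $m_q\to0$ in the broken phase.

The ideal HRG corresponds to $\lambda=1$ and $M_s=m$. In QCD, Eqs. (11) and (13) give, in the chiral limit,

$$\lambda=\frac{1-2K_I(T)\,\chi_V}{u^2}. \tag{18}$$

The Bose enhancement of $\chi_4^Q$ is therefore reduced by the isovector repulsion and increased by the reduced pion velocity $u$. Their combined effect is set by $\chi_A-\chi_V$, an order parameter of chiral symmetry.

We next apply the theorem to the flavor-blind model, Eq. (1), with an arbitrary hadron list of finite pressure. Let $p_a^{(j)}$ be the $j$-th derivative of $p_a/T^4$ with respect to its chemical potential over $T$, evaluated at $\mu=0$. Put $k_M=K_MT^2$. By charge conjugation $U$ is even in $\mu$. Differentiating $U=K_Mn_M$ twice gives

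$$\frac{\partial^2(U/T)}{\partial(\mu/T)^2}=\frac{k_M\sum_aQ_a^2p_a^{(3)}}{1+k_M\sum_ap_a^{(2)}}.$$

The mesonic part of $\chi_4^Q$ is then

$$\sum_aQ_a^4p_a^{(4)}-\frac{3k_M\big(\sum_aQ_a^2p_a^{(3)}\big)^2}{1+k_M\sum_ap_a^{(2)}}. \tag{19}$$

The second term is not positive. Put $x=m/T$. The Bessel function obeys $y^2\mathcal K_2(y)\le2$, so the pion part of the first term satisfies

$$\frac{x^2}{\pi^2}\sum_{k\ge1}k^2\mathcal K_2(kx)\,e^{-kU/T}\le\frac{2}{\pi^2\,(e^{U/T}-1)}\le\frac{2T}{\pi^2U}.$$

The heavier hadrons give a contribution that stays bounded as $m\to0$. Wherever $\lambda\neq0$, agreement with Eq. (16) thus requires

$$K_Mn_M\le\frac{4M_s}{3\pi\lambda^2}\,[1+o(1)]. \tag{20}$$

Since $n_M$ has a positive limit, $K_M$ must vanish in the chiral limit. A nonzero constant $K_M$ gives the pion a gap and removes a singularity that QCD possesses. No choice of hadron list can restore it.

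Equation (20) is an asymptotic statement. At physical quark masses we can use the lattice results of Ref. [20], obtained at one lattice spacing with $T=127.9$ MeV and $m=130$ MeV:

$$M_s/T=1.136(16),\qquad f_s/T=0.569(4),\qquad u=0.831(3)\ \text{or}\ 0.807(9).$$

The two values of $u$ come from two estimators that coincide in the chiral limit. We use $\chi_A=f_s^2/u^2$.

For $\chi_V$ we use $\chi_V/T^2=\chi_2^Q-(\chi_2^B+2\chi_{11}^{BS}+\chi_2^S)/4$. The tables of Ref. [21] give 0.251 at 135 MeV and 0.272 at 140 MeV, which extrapolate linearly to 0.22 at 128 MeV. We adopt 0.225(10), allowing for the slightly lighter pion. Table I shows the outcome.

**Table I.** Isovector repulsion and leading term of $\chi_4^Q$ at $T=128$ MeV. The errors are propagated from the inputs only.

| Input | $K_I$ (GeV fm$^3$) | $\lambda_s$ | $3\lambda_s^2T/(2\pi M_s)$ | Ratio to ideal HRG |
|---|---|---|---|---|
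| Ideal HRG | 0 | 1 | 0.47 | 1 |
| LQCD, $u=0.831$ | 0.50 | 0.75(3) | 0.24(2) | 0.51(5) |
| LQCD, $u=0.807$ | 0.47 | 0.84(5) | 0.30(3) | 0.63(7) |

The leading term is reduced by 40–50%, and no measurement of $\chi_4^Q$ has been used. These numbers are estimates, because $\epsilon\approx0.56$ and this temperature is close to the chiral-limit transition at about 132 MeV [22].

The same simulation finds $\omega_0=117(2)$ MeV, below the vacuum pion mass. The total flavor-blind shift of a pion at rest is therefore negative, although the HRG assigns part of this attraction to resonances.

We now solve the model of Eq. (6), which keeps the full dependence on $m/T$. The ideal charged pion susceptibilities are $a_n(x)=(x^2/\pi^2)\sum_kk^{n-2}\mathcal K_2(kx)$. Their expansions are [23]

$$a_2=\frac13-\frac{x}{2\pi}+\frac{x^2}{4\pi^2}-\frac{\zeta(3)x^4}{32\pi^4}+\dots,\qquad a_4=\frac3{2\pi x}-\frac1{\pi^2}+O(x^4),\qquad a_6=\frac{15}{2\pi x^3}+O(x^4). \tag{21}$$

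Put $\kappa=K_IT^2$, $x_T=m_T/T$, $\nu=n/T^3$ and $y=(\mu-K_In)/T$. Then

$$\frac\mu T=y+\kappa\nu,\qquad \nu=a_2y+\frac{a_4y^3}{6}+\frac{a_6y^5}{120}+\dots,$$

with the $a_n$ evaluated at $x_T$. Eliminating $y$ order by order gives

$$\chi_2^\pi=r\,a_2,\qquad\chi_4^\pi=r^4a_4,\qquad\chi_6^\pi=r^6a_6-10\kappa r^7a_4^2,\qquad r=\frac1{1+\kappa a_2}. \tag{22}$$

This result provides an independent check of Eq. (16). To first order in $\kappa$ and for small $x$, it reads

$$\chi_4^\pi=\frac{3}{2\pi x_T}\Big(1-\frac{4\kappa}3\Big)+\frac{3\kappa}{\pi^2}-\frac1{\pi^2}\Big(1-\frac{4\kappa}3\Big).$$

The known chiral-limit values $\chi_A=f^2=F^2-T^2/6$ [10] and $\chi_V=T^2/3$ give $\lambda=1-2\kappa/3$. This reproduces the first term. The second term equals the two-loop soft term found above, and the third is $c(T)$. At the temperature and pion mass of Table I, the model gives $r^4m/m_T=0.49$ for the ratio in the last column, close to the lattice-based values.

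The model also shows what the second virial treatment misses. A repulsive two-meson channel has charge $|Q|\le2$. It therefore lowers $\chi_4^Q$ at most four times as much as $\chi_2^Q$, and a complete $I=2$ multiplet gives the ratio 3.4. In Eq. (4), by contrast, the net density is $\nu=\sum_k\nu_k\sinh(k\mu/T)$, with $\nu_k=x^2\mathcal K_2(kx)/(\pi^2k)>0$. The isovector term gives

$$\delta\chi_2^Q=-\kappa\sum_{k,l}kl\,\nu_k\nu_l,\qquad\delta\chi_4^Q=-\kappa\sum_{k,l}2(k^2+l^2)\,kl\,\nu_k\nu_l. \tag{23}$$

Only $k=l=1$ belongs to the second virial coefficient. Every other term is negative and lowers $\chi_4^Q$ *at least ten times* as much as $\chi_2^Q$.

These terms are not a small correction. The second virial share of the shift of $\chi_4^Q-\chi_2^Q$ is $3\nu_1^2/(4a_2a_4-a_2^2)$, which is 0.31 at $x=1$. At leading chiral order, the two-body S-matrix treatment thus misses about two thirds of this shift.

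Finally we evaluate the matched correction $\Delta P$ of Eq. (7). Define $s_k=x\mathcal K_1(kx)/(4\pi^2k)$, so that $x_T^2=x^2(1+2\kappa\sum_ks_k)$. The contributions of $\Delta P$ to $\chi_2^Q$ and $\chi_4^Q$ are

$$\begin{aligned}\Delta_2&=\chi_2^\pi-a_2(x)+\kappa\,(\nu_1^2+4x^2s_1^2),\\ \Delta_4&=\chi_4^\pi-a_4(x)+\kappa\,(4\nu_1^2+4x^2s_1^2).\end{aligned} \tag{24}$$

They depend only on $m$, $F$ and $T$. Table II lists their values.

**Table II.** Values of Eqs. (21), (22) and (24) for $m=135$ MeV.

| $x$ | 1.2 | 1.1 | 1.0 |
|---|---|---|---|
| $T$ (MeV) | 112.5 | 122.7 | 135.0 |
| $\kappa$ | 0.744 | 0.886 | 1.072 |
| $x_T$ | 1.213 | 1.116 | 1.019 |
| $a_2(x)$, $a_4(x)$ | 0.178, 0.297 | 0.188, 0.333 | 0.199, 0.376 |
| $\chi_2^\pi$, $\chi_4^\pi$ | 0.156, 0.178 | 0.160, 0.177 | 0.163, 0.171 |
| $\Delta_2$ | −0.004 | −0.005 | −0.006 |
| $\Delta_4$ | −0.049 | −0.066 | −0.088 |
| $\Delta_4$ with $\kappa\to0.7\kappa$ | −0.042 | −0.058 | −0.081 |

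At 135 MeV, where $\chi_2^Q\approx0.285$ [21], the correction changes $\chi_2^Q$ by 2%. It lowers $\chi_4^Q/\chi_2^Q$ by roughly 0.3 beyond the S-matrix result. The model also predicts that the pion part of $\chi_6^Q$ falls from 2.39 to 0.34 at this temperature.

The leading chiral amplitude overestimates the $I=2$ repulsion at thermal energies. The last row of Table II shows that a 30% weaker coupling changes $\Delta_4$ by at most about 15%. The resummation matters more: the strict two-loop values of $\Delta_4$ are −0.09, −0.14 and −0.21. The magnitudes in Table II should therefore be read as mean-field estimates.

The correction has the sign and the pattern that Ref. [8] identifies as missing. We have not made a point-by-point comparison with those data, and we do not claim that the whole discrepancy is removed. In particular, $\Delta_2$ does not repair the tension that the S-matrix term itself creates in $\chi_2^Q$.

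## IV. Conclusion

We derived the mesonic repulsion of the mean-field HRG from chiral symmetry. Throughout the broken phase, the singular part of every electric charge susceptibility is fixed by the pion screening mass and by $(\chi_A-\chi_V)/f^2$. We obtained this result through next-to-leading order, with one short-distance constant left undetermined in $\chi_4^Q$.

The flavor-blind parameter $K_M$ must vanish in the chiral limit for any hadron list. At leading chiral order and physical masses, its effective value for pions is about 0.01 GeV fm$^3$, compared with the fitted 0.05 GeV fm$^3$. The dominant repulsion acts on the net isospin density, with strength $K_I=1/(2\chi_A)$. This equals 0.45 GeV fm$^3$ in vacuum and is estimated at 0.47–0.50 GeV fm$^3$ at $T=128$ MeV.

Combined with Bose statistics, this repulsion produces many-pion terms that are absent from the second virial approximation. They lower $\chi_4^Q$ by an order of magnitude more than $\chi_2^Q$, and Eq. (24) can be added to any second-virial HRG calculation without new parameters. Lattice measurements of $\chi_4^Q$ at two light quark masses, or of $\chi_6^Q$, would test Eqs. (16) and (17) directly.
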